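# The density thresholds in the comparison theorems of Wirsing and Halász

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $r\geqslant0$ be a multiplicative function, bounded on the primes, and let $\varrho(x)$ be its logarithmic density on the primes up to $x$. We determine how large $\varrho(x)$ must be for the theorems of Wirsing and Halász to hold for all multiplicative $f$ with $|f|\leqslant r$. Wirsing's formula for the ratio of the mean-values holds if, and only if, $\liminf\varrho(x)>0$. Halász' theorem persists at density zero: under the hypothesis $\varrho(x)\gg(\log\log x)^{-\kappa}$, it is true for $\kappa<1/2$ and may fail for $\kappa>1/2$. For cancellation of the Möbius function, and for regular variation, the critical exponent is $1/3$. When $\kappa<1/3$ we also obtain effective estimates, in particular for sifted mean-values.

**Keywords:** multiplicative functions, comparison theorems, Wirsing's theorem, Halász' theorem, thin sets of primes, sifted mean-values.

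**2020 Mathematics Subject Classification:** primary 11N37; secondary 11N25, 11N56, 11N64.

## 1. Introduction

Put $M(x;f):=\sum_{n\leqslant x}f(n)$. Let $r\geqslant 0$ be a multiplicative function in the class $\mathcal M(A,B)$ of [12], that is,
$$\sup_p r(p)\leqslant A,\qquad \sum_{p,\,\nu\geqslant2}\frac{r(p^\nu)\log p^\nu}{p^\nu}\leqslant B.$$
Throughout, $f$ is a complex multiplicative function with $|f|\leqslant r$. We write $P^+(n)$ for the largest prime factor of $n$ and $\log_k$ for the $k$-fold iterated logarithm. Let $F(s;f)=\prod_pF_p(s;f)$ be the Dirichlet series of $f$, and set
$$\Pi_y(t;f):=\prod_{p\leqslant y}\frac{|F_p(1+it;f)|}{F_p(1;r)},\qquad \Pi(t;f):=\lim_{y\to\infty}\Pi_y(t;f).$$
Then $\Pi(t;f)=0$ exactly when an Euler factor vanishes at $1+it$ or the series
$$\sum_p\frac{r(p)-\Re\{f(p)/p^{it}\}}p\tag{1.1}$$
diverges. By dominated convergence,
$$\lim_{\sigma\to1+}|F(\sigma+it;f)|/F(\sigma;r)=\Pi(t;f).\tag{1.2}$$

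The comparison theorem for the majorant $r$ consists of two assertions.

**(H)** *If $\Pi(t;f)=0$ for all real $t$, then $M(x;f)=o(M(x;r))$.*

**(W)** *If $\Pi(\tau;f)>0$, then*
$$\frac{M(x;f)}{M(x;r)}=\frac{x^{i\tau}}{1+i\tau}\prod_{p\leqslant x}\frac{F_p(1+i\tau;f)}{F_p(1;r)}+o(1).$$

When $\sum_pr(p)/p=\infty$, the converse of (H) follows from (1.2) by partial summation.

For which $r$ are (H) and (W) true? The relevant quantity is
$$\varrho(x):=\frac1{\log x}\sum_{p\leqslant x}\frac{r(p)\log p}p.$$
Wirsing [14] treated real $f$ when $\varrho(x)$ has a positive limit, and Halász [5] treated complex $f$ when $r=1$. Extensions are due to Indlekofer, Kátai & Wagner [8], Elliott [1], Tenenbaum [12], [13], and Indlekofer & Kaya [9]. Elliott and Tenenbaum replace the existence of a limit by lower bounds. In [12] and [13], these bear on the sums of $r(p)(\log p)/p$ over short ranges $y<p\leqslant y^{1+\varepsilon}$. As far as we know, every hypothesis used so far implies $\liminf\varrho(x)>0$.

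We show that there are three distinct thresholds. Given a set of primes $\mathcal P$, let $r_{\mathcal P}$ be the indicator function of the integers composed of primes from $\mathcal P$. Lower bounds for $\varrho(x)$ are understood to hold for all large $x$.

**Theorem 1.1.** (i) *Assertion* (H) *holds for all $f$ provided*
$$\varrho(x)\gg\frac{(\log_3x)^2}{\sqrt{\log_2x}}.\tag{1.3}$$
(ii) *There exist a majorant $r=r_{\mathcal P}$ with*
$$\varrho(x)\gg\frac1{\sqrt{\log_2x}\,\log_3x}$$
*and a completely multiplicative $f$ with $f(p)=\pm r(p)$, such that* (1.1) *diverges for every real $t$ and yet $M(x;f)\neq o(M(x;r))$.*

**Theorem 1.2.** *Assume* (1.3). *Then $M(cx;r)\sim cM(x;r)$ for every $c>0$ if, and only if,*
$$\sum_p\frac{r(p)\{1-\cos(t\log p)\}}p=\infty\qquad(t\neq0).\tag{1.4}$$
*In that case $M(x;f)=o(M(x;r))$ for every real $f$ such that $\sum_p\{r(p)-f(p)\}/p=\infty$, in particular for $f=\mu r$.*

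*Condition* (1.4) *holds if $\int^\infty\varrho(x)^3\,dx/(x\log x)=\infty$, and hence if $\varrho(x)\gg(\log_2x)^{-1/3}$. There exists $r=r_{\mathcal P}$ with $\varrho(x)\asymp(\log_2x)^{-1/3}/\log_3x$ for which* (1.4) *fails and $M(x;\mu r)\neq o(M(x;r))$.*

**Theorem 1.3.** *Assume $\sum_pr(p)/p=\infty$. The following are equivalent:*

(i) $\liminf\varrho(x)>0$;

(ii) *both* (H) *and* (W) *hold for all $f$;*

(iii) *the ratio $M(x;f)/M(x;r)$ converges for every multiplicative $f$ with $0\leqslant f\leqslant r$.*

The implication (i)$\Rightarrow$(ii) is close to the results of [1] and [12]; the main point of Theorem 1.3 is that (i) cannot be weakened. Theorem 1.1 locates the threshold for (H) to within a factor $(\log_3x)^3$. We do not decide the case $\varrho(x)\asymp1/\sqrt{\log_2x}$. Effective estimates are given in Section 8.

At density zero, the Euler product no longer determines the order of $M(x;r)$. The usual bounds for $M(x;f)$, which are expressed through that product, are then insufficient. We prove a crude lower bound for $M(x;r)$ and use a maximum principle to make its loss independent of $x$. We then separate frequencies by letting prime factors vary in short ranges. Deriving a mean-value theorem from slow oscillation is an idea of Hildebrand [7].

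## 2. Estimates for the majorant

We use the notation
$$m_f(u):=e^{-u}M(e^u;f),\qquad z_f(u):=\sum_{\log p\leqslant u}\frac{f(p)}p,\qquad z:=z_r.$$
In Sections 2 to 4, $\delta(L)$ is either $c_0L^{-1/2}(\log L)^2$ or $c_0L^{-\kappa}$ with $0\leqslant\kappa<1/3$, where $0<c_0\leqslant1$. We assume that, for large $L$,
$$\varrho(e^u)\geqslant\delta(L)\qquad(u_0\leqslant u\leqslant e^L),$$
and we put $N(L):=L\delta(L)$. Thus $N$ is eventually increasing and $\sqrt L(\log L)^2\ll N(L)\leqslant L$. The positive constants $c$, $C$ may change from one occurrence to the next. They and all implicit constants may depend on $r$, but not on $f$.

For multiplicative $g$ with $0\leqslant g\leqslant r$, the bound of Halberstam & Richert [6], in the form of [11; th. III.3.5], gives
$$m_g(u)\ll e^{z_g(u)}/(1+u)\qquad(u\geqslant0).\tag{2.1}$$
The Brun–Titchmarsh inequality gives
$$z(u+\ell)-z(u)\ll\ell/u\qquad(u\geqslant1,\ \ell\geqslant e^{-u/2}).\tag{2.2}$$
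By partial summation,
$$z(b)-z(a)\geqslant\delta(L)\log(b/a)-O(1)\qquad(u_0\leqslant a\leqslant b\leqslant e^L).\tag{2.3}$$
In particular $z(e^L)-z(e^{L/2})\geqslant N(L)/3$ for large $L$. Hence, for large $U$,
$$\sup_{v\leqslant2U}m_r(v)\ll e^{z(\sqrt U)}+e^{z(U)}/\sqrt U\ll\Omega(U):=e^{z(U)-N(\log U)/3}.\tag{2.4}$$
Writing $\log x=\log(x/n)+\sum_{p^\nu\Vert n}\log p^\nu$, we get the classical relation
$$u\,m_g(u)=\sum_p\frac{g(p)\log p}p\,m_g(u-\log p)+O\Big(\sup_{v\leqslant u}m_r(v)\Big).\tag{2.5}$$

Lower bounds for sums over a restricted set of primes are studied by Granville, Koukoulopoulos & Matomäki [3] and by Matomäki & Shao [10]. We need a loss whose logarithm is almost linear in $1/\delta$. Our proof adapts Erdős' argument on essential components [2].

**Lemma 2.1.** *Let $U$ be large, $\delta:=\delta(\log U)$ and $K:=\delta^{-1}\log^2(2/\delta)$, so that $K\ll\sqrt{\log U}$. Then*
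$$m_r(U)\geqslant e^{z(U)-CK}/U.$$

*Proof.* Put $\alpha:=c\delta$ with $c$ small, and $H:=\alpha^2U$. The function $\gamma(v):=\sum_{v-1<\log p\leqslant v}r(p)(\log p)/p$ is bounded, and $\int_0^u\gamma\geqslant\delta(u-1)$ for large $u\leqslant U$. So $\gamma\geqslant\delta/2$ on a subset of $[0,u]$ of measure at least $2\alpha u$. Therefore the set $E:=\{v\in[\alpha/4,\alpha^{-2}]:\gamma(Hv)\geqslant\delta/2\}$ satisfies
$$|E\cap[\alpha w,w]|\geqslant\alpha w\qquad(\tfrac14\leqslant w\leqslant\alpha^{-2}).\tag{2.6}$$
Let $G_j:=\sum_{1\leqslant i\leqslant j}\mathbf 1_E^{*i}$. We first show that, for some $j\ll\alpha^{-1}\log(1/\alpha)$,
$$G_j(w)\geqslant e^{-O(K)}\qquad(\tfrac12\alpha^{-2}\leqslant w\leqslant\alpha^{-2}).\tag{2.7}$$

Define $\mathcal A_1=E_1:=E\cap[\alpha,1]$ and $\mathcal A_{j+1}:=\mathcal A_j\cup\{\mathbf 1_{\mathcal A_j}*\mathbf 1_{E_1}\geqslant\alpha^6\}$. Then $\mathcal A_j\subset[0,j]$, and $G_j\geqslant\alpha^{6j}$ on $\mathcal A_j$.

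Suppose that $j+1\leqslant\alpha^{-2}$ and that $\mathcal A=\mathcal A_j$ has measure at most $3/4$ in every unit interval. The function $\psi(v):=|(\mathcal A+v)\smallsetminus\mathcal A|$ is continuous, even and subadditive, with $\psi(0)=0$ and $\int_0^1\psi\geqslant|\mathcal A|/4$. Put $\lambda:=\alpha|\mathcal A|/50$. By continuity there are at least $4/\alpha$ points $v_i\in[0,1]$ with $\psi(v_i)=3i\lambda$. By subadditivity, the translates by these points of the set $\{v\in[0,1]:\psi(v)\leqslant\lambda\}$ are disjoint. This set therefore has measure at most $\alpha/2\leqslant|E_1|/2$, whence
$$\int_{\mathbb R\smallsetminus\mathcal A}\mathbf 1_{\mathcal A}*\mathbf 1_{E_1}=\int_{E_1}\psi\geqslant\tfrac12\lambda|E_1|.$$
The first integrand is at most $|E_1|$ and is supported in $[0,j+1]$. So $|\mathcal A_{j+1}\smallsetminus\mathcal A|\geqslant\lambda/2-\alpha^3\geqslant\alpha|\mathcal A|/200$.

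Since $\alpha\leqslant|\mathcal A_j|\leqslant j$, this growth stops at some $j\ll\alpha^{-1}\log(1/\alpha)$. Then $\mathcal A_j$ has measure greater than $3/4$ in an interval $[a,a+1]$. Consequently $\mathbf 1_{\mathcal A_j}*\mathbf 1_{\mathcal A_j}\geqslant1/4$ on $[b,b+1/4]$, where $b:=2a+1\in[0,\frac12\alpha^{-2}]$. As $G_j*G_j\leqslant jG_{2j}$, we have $G_{2j}\geqslant e^{-O(K)}$ on that interval.

Now assume $G_n\geqslant\beta$ on $[b,b+w]$, with $w\geqslant1/4$. By (2.6), $G_{n+1}(b+w')\geqslant\alpha\beta/4$ whenever $w'\leqslant\min\{w/(1-\alpha),\alpha^{-2}\}$ and $w'\geqslant0$. Iterating $O(\alpha^{-1}\log(1/\alpha))$ times proves (2.7).

Let $\log y:=\alpha H/5$ and $\gamma_1(v):=\sum_{y<p\leqslant e^U}r(p)p^{-1}\mathbf 1_{[0,1[}(v-\log p)$. Then $\gamma_1(v)\geqslant\delta\,\mathbf 1_E(v/H)/2U$. By (2.7), for each $u\in[U/2,U]$ there is $j\ll\alpha^{-1}\log(1/\alpha)$ such that
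$$\sum_{\substack{p_1,\dots,p_j>y\\ u-j<\log(p_1\cdots p_j)\leqslant u}}\frac{r(p_1)\cdots r(p_j)}{p_1\cdots p_j}\geqslant\gamma_1^{*j}(u)\geqslant\frac{e^{-O(K)}}U.$$
Tuples with a repeated prime contribute at most $e^{O(K)}/y$, which is negligible. Hence the sum of $r(n)$ over the integers $n\leqslant e^u$ free of primes $\leqslant y$ is at least $e^{u-O(K)}/U$.

Apply this with $u=U-\log d$, multiply by $r(d)$, and sum over squarefree $d\leqslant e^{U/2}$ with $P^+(d)\leqslant y$. By Markov's inequality for $\log d$, the sum of $r(d)/d$ over these $d$ is at least $\frac12\prod_{p\leqslant y}(1+r(p)/p)\gg\alpha^{O(1)}e^{z(U)}$. ∎

The next lemma is the maximum principle. The loss in it depends on $L$ only, however large $U$ may be.

**Lemma 2.2.** *Let $L$ be large, let $g$ be multiplicative with $0\leqslant g\leqslant r$, and put $\Delta:=z(e^L)-z_g(e^L)$. For $|h|\leqslant e^L$ and $U\geqslant e^{2L}$, we have*
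$$m_g(U+h)\leqslant e^{C\sqrt L}\big(e^{-\Delta}+e^{-N(L)/10}\big)m_r(U).$$

*Proof.* Put $\phi(U):=m_g(U+h)$, $U_0:=e^{2L}$ and $\beta:=e^{C\sqrt L}(e^{-\Delta}+e^{-N(L)/10})$. For suitable $C$, (2.1) and Lemma 2.1 give $\phi\leqslant\beta m_r$ on $[U_0,U_0^2]$. With $w(U):=2-1/\log U$, we prove that $\phi\leqslant\beta wm_r$ on $[U_0,\infty[$ by induction in steps of $\log2$.

Let $U>U_0^2$, and write $\ell:=\log U$, $\Omega:=\Omega(U)$. By (2.1), (2.4) and (2.5),
$$U\phi(U)\leqslant\sum_p\frac{r(p)\log p}p\phi(U-\log p)+O(\Omega).$$
We have $\phi(v)\ll\phi(v')$ for $v\leqslant v'\leqslant v+2$. So the primes with $U-\log p<U_0$ contribute
$$\ll\int_{-\infty}^{U_0+2}\phi(v)\,dv\leqslant\sum_{\log n\leqslant2U_0}\frac{r(n)}n\ll e^{z(\sqrt U)}\ll\Omega.$$
The induction hypothesis applies to the other primes. Put $a_p:=r(p)p^{-1}(\log p)\,m_r(U-\log p)$, so that $\sum_pa_p=Um_r(U)+O(\Omega)$. Let $\vartheta:=e^{-C'\sqrt\ell}$ with $C'$ large. Then (2.1) and Lemma 2.1 give
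$$\sum_{\log p\leqslant\vartheta U}a_p\leqslant\tfrac12Um_r(U).$$
For $\vartheta U<\log p\leqslant U-U_0$, we have $w(U-\log p)\leqslant w(U)-\vartheta/\ell^2$. Therefore
$$U\phi(U)\leqslant\beta\Big\{w(U)-\frac\vartheta{2\ell^2}\Big\}Um_r(U)+O\big((1+\beta)\Omega\big).$$
Now $\Omega/Um_r(U)\leqslant e^{O(\sqrt\ell)-N(\ell)/3}$ and $(1+\beta)/\beta\leqslant2e^{N(\ell)/10}$. Since $N(\ell)/\sqrt\ell\to\infty$, the negative term absorbs the remainder. ∎

**Lemma 2.3.** *For large $U$ and $1\leqslant X\leqslant e^{N(\log U)/2}$, we have*
$$m_r(U+u)\ll\big(\sqrt X+|u|/\sqrt X\big)m_r(U)\qquad(u\leqslant U).$$

*Proof.* For $u\geqslant-U/2$, the ratio $m_r(U+u)/m_r(U)$ is $\ll(1+|u|)^{1/2}$. This follows from Lemma 2.2 if $|u|\leqslant\sqrt U$, and from (2.1) and Lemma 2.1 otherwise. For $u<-U/2$, the ratio is $\ll Ue^{-N(\log U)/4}$ by (2.4) and Lemma 2.1. ∎

For a bounded function $k$ on $\mathbb R$, define
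$$S(k;f)=S_U(k;f):=\frac1{m_r(U)}\sum_{P^+(n)\leqslant e^{2U}}\frac{f(n)}n\,k(\log n-U).$$
If $k_0(u):=e^u\mathbf 1_{u\leqslant0}$, then $S(k_0(\cdot+h);f)=m_f(U-h)/m_r(U)$ for $h\geqslant0$.

Put $k^\sharp(u):=\sup_{|v-u|\leqslant1}|k(v)|$. For $0\leqslant g\leqslant r$, let $\tilde g$ be the restriction of $g$ to $P^+(n)\leqslant e^{2U}$. Interchanging sum and integral, we see that
$$S(|k|;g)\ll\int_{\mathbb R} k^\sharp(u)\frac{m_{\tilde g}(U+u)}{m_r(U)}\,du.\tag{2.8}$$
By (2.1) and Lemma 2.1, the bound of Lemma 2.3 holds for $m_{\tilde r}(U+u)$ even when $u>U$. So, in the same range for $X$,
$$|S(k;f)|\leqslant S(|k|;r)\ll\|k\|_X:=\sqrt X\int_{\mathbb R}\Big(1+\frac{|u|}X\Big)k^\sharp(u)\,du.\tag{2.9}$$

We write $\hat k(t):=\int k(u)e^{itu}\,du$, $k_X(u):=k(u/X)/X$ and $k_{X,t}(u):=k_X(u)e^{-itu}$. If $k$ is a fixed Schwartz function and $X\geqslant1$, then
$$\|k_X\|_X\ll\sqrt X,\qquad\|k_X(\cdot+h)-k_X\|_X\ll|h|/\sqrt X\quad(h\in\mathbb R).\tag{2.10}$$

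## 3. Isolating one frequency

Let $L$ be large, $\delta:=\delta(L)$ and $N:=N(L)$. A prime is *of level $L$* if $e^{L/2}<\log p\leqslant e^L$. The *mass* of a set of primes is the sum of $r(p)/p$ over it. The primes of level $L$ have mass at least $N/3$.

A *system of type $(W,T,\eta)$* is a family of disjoint sets $\mathcal Q_i$ of primes of level $L$, called blocks, with masses $\lambda_i>0$, such that $\sum_i\lambda_i\geqslant N/10$, the values of $\log p$ on each block lie in an interval of length $W$, and
$$\Big|\sum_{p\in\mathcal Q_i}\frac{r(p)}{p^{1+it}}\Big|\leqslant(1-\eta)\lambda_i\qquad(1/W\leqslant|t|\leqslant T).$$

**Lemma 3.1.** *For each large $L$, there is a system of type $(L^4,2,c\delta)$ or a system of type $(L^{40},4L^{-5},c\delta)$. Moreover, for $1\leqslant W\leqslant e^{L/4}$, there is a system of type $(W,W,c\delta^2)$.*

*Proof.* Consider a block lying in an interval of length $W$ on the scale $\log p$. Suppose that every interval of length $\ell\geqslant\ell_0$ carries at most a proportion $O(\ell/\beta W)$ of its mass, where $\beta\leqslant1$. Let $1/W\leqslant|t|\leqslant c\beta/\ell_0$. The primes for which $t\log p$ is within $c\beta$ of a given angle lie in $O(W|t|)$ intervals of length $2c\beta/|t|$. If $c$ is small, they carry at most half of the mass. So the required inequality holds for these $t$ with $\eta\gg\beta^2$.

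Partition $]e^{L/2},\infty[$ into intervals $]u,u+W]$. Define the density of a set of primes in such an interval as $u/W$ times its mass there. The intervals of density less than $\delta/10$ carry at most $N/15$ of the mass of level $L$. By (2.2), the others satisfy the above hypothesis with $\beta=\delta$ and $\ell_0=e^{-L}$. This proves the last assertion.

Now take $W=L^4$, and call an interval heavy if its density is at least $\sqrt\delta$. If the heavy intervals carry mass at least $N/6$, we use them as blocks, with $\beta=\sqrt\delta$ and $\ell_0=1/L$.

Otherwise, delete the primes in heavy intervals. The remaining primes of level $L$ have mass at least $N/6$. Partition them into intervals of length $L^{40}$, and keep those in which their density is at least $\delta/10$. These blocks have total mass at least $N/10$. An interval of length $\ell\geqslant L^4$ near $u$ now carries mass $\ll\ell\sqrt\delta/u$. So the hypothesis holds with $\beta=\sqrt\delta$ and $\ell_0=L^4$. ∎

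This dichotomy is the source of the exponent $1/2$. In either case we obtain $\eta N\gg\delta^2L$, whereas the last assertion only gives $\eta N\gg\delta^3L$.

**Lemma 3.2.** *Assume that there is a system of type $(W,T,\eta)$ at level $L$, with $1\leqslant W\leqslant e^{N/8}$ and $0<\eta\leqslant1$. Let $J$ be a compact interval of length at most $T$. Then there exist $\tau\in J$, independent of $U$, and $\Theta=\Theta(U)$, such that, for $U\geqslant e^{2L}$,*
$$S(k;f)=\hat k(\tau)\Theta+O\Big(\frac1{\sqrt W}\int_{\mathbb R}|uk(u)|\,du+\mathcal R\Big),\qquad\mathcal R:=(1+T)(LW)^3e^{-c\eta N},$$
*for all continuous $k$ with $k(u)\ll(1+|u|/W)^{-6}$ and $\hat k$ supported in $J$. If $f\geqslant0$ and $0\in J$, we may take $\tau=0$.*

*Proof.* Put $\varphi_i(t):=\lambda_i^{-1}\sum_{p\in\mathcal Q_i}f(p)/p^{1+it}$, and let $\tau_i$ maximise $|\varphi_i|$ on $J$. If $f\geqslant0$ and $0\in J$, take $\tau_i=0$. For $|w|\leqslant1$ and $|\zeta|=|\zeta'|=1$, we have
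$$1-\Re(\zeta\overline{\zeta'})\leqslant2\{1-\Re(w\zeta)\}+2\{1-\Re(w\zeta')\}.$$
Apply this with $w=f(p)/r(p)$, taking for $\zeta,\zeta'$ suitable rotations of $p^{-it},p^{-i\tau_i}$, and average over the block. We obtain
$$|\varphi_i(t)|\leqslant1-\eta/4\qquad(t\in J,\ |t-\tau_i|\geqslant1/W).$$
By (2.2), each $\lambda_i$ is at most $1$. So we can choose $\tau\in J$ and split the blocks into two families, each of mass at least $N/30$, with $\tau_i\leqslant\tau$ in the first and $\tau_i\geqslant\tau$ in the second. If $t\in J$ and $|t-\tau|\geqslant1/W$, then $|\varphi_i(t)|\leqslant1-\eta/4$ for all blocks of one of the families.

Fix a Schwartz function $\chi$ with $\hat\chi=1$ on $[-1,1]$, and put $\Theta:=S(\chi_{W,\tau};f)$. By (2.9) and (2.10) with $X=W$,
$$S(k*\chi_{W,\tau};f)=\hat k(\tau)\Theta+O\Big(W^{-1/2}\int|uk(u)|\,du\Big).$$
It remains to prove that $S(k';f)\ll\mathcal R$, where $k':=k-k*\chi_{W,\tau}$. We have $k'(u)\ll(1+|u|/W)^{-6}$ and $\int|\hat k'|\ll TW$. Moreover $\hat k'$ vanishes outside $J$ and on $|t-\tau|\leqslant1/W$.

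Say that a block is *simple* for $n$ if the part of $n$ composed of its primes is itself a prime. Let $q:=\lceil N/80\rceil$, and call $n$ *good* if each family contains at least $q$ blocks simple for $n$.

For good $n$, let $I$ consist of the first $q$ simple blocks in each family, and write $n=b\prod_{i\in I}p_i$ with $p_i\in\mathcal Q_i$. Letting the $p_i$ vary in their blocks does not change $I$. This partitions the good integers into classes. By Fourier inversion, the sum of $f(n)k'(\log n-U)/n$ over a class equals
$$\frac{f(b)}{2\pi b}\int\hat k'(t)e^{-it(\log b-U)}\prod_{i\in I}\lambda_i\varphi_i(t)\,dt\ll TWe^{-\eta q/4}\sum_n\frac{r(n)}n,$$
the last sum being over the class. Within a class, $\log n$ varies by at most $2qW\leqslant LW$. So we may also replace the factor $TWe^{-\eta q/4}$ by $(1+|\log n-U|/LW)^{-6}$, for any $n$ in the class. Take the geometric mean of these two bounds and apply (2.9) with $X=1$. The good integers contribute $\ll(TW)^{1/2}(LW)^2e^{-\eta q/8}\ll\mathcal R$.

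Next consider the integers $n=dn'$ with $(d,n')=1$, where $d$ is either a product of two distinct primes from one block, or a power $p^\nu$ $(\nu\geqslant2)$ of a prime in some block. We have $\log d\geqslant X:=e^{N/4}$. By (2.2),
$$\sum_d\frac{r(d)\log d}d\ll1+W\sum_i\lambda_i\ll LW.$$
By (2.9), these integers contribute
$$\ll\sum_d\frac{r(d)}d\Big(1+\frac{\log d}X\Big)\|k'\|_X\ll\frac{LW^2}{\sqrt X}\ll\mathcal R.$$

Any remaining $n$ which is not good has $\omega^*(n)<q$, where $\omega^*$ counts the prime factors in one of the two families. Thus $r(n)\leqslant2^qg(n)$ with $g:=r2^{-\omega^*}$. Lemma 2.2 applies with $\Delta\geqslant N/60$, and gives $m_g(U+u)\ll e^{-N/80}m_r(U)$ for $|u|\leqslant e^L$. We insert this in (2.8), using the bound $1+|u|$ for the ratio when $|u|>e^L$. These integers contribute
$$\ll2^q\big(We^{-N/80}+W^3e^{-L}\big)\ll W^3e^{-N/300}\ll\mathcal R.\qquad∎$$

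## 4. A comparison theorem of Halász type

We prove Theorem 1.1(i). Take $\delta(L)=c_0L^{-1/2}(\log L)^2$, and assume that $\Pi(t;f)=0$ for all $t$. Fix a Schwartz function $\theta\geqslant0$ with $\theta(0)>0$, $\hat\theta(0)=1$ and $\hat\theta$ supported in $[-1,1]$. Put
$$s(V,t;f):=\limsup_{U\to\infty}|S_U(\theta_{V,t};f)|.$$
Our aim is the bound $s(V,t;f)\ll V^{-2}$, uniformly in $t$.

Suppose that level $L$ carries one of the first two systems of Lemma 3.1, of type $(W,T,c\delta)$. Since $\delta N\gg(\log L)^4$, we have $\mathcal R\ll1/\sqrt W$. Let $4/T\leqslant V\leqslant V'\leqslant W$. We claim that, for each $t$, there is $t'$ with $|t'-t|\leqslant1/V$ such that
$$s(V,t;f)\leqslant s(V',t';f)+O\Big(\frac{V'}{\sqrt W}\Big),\qquad s(V',0;r)\leqslant s(V,0;r)+O\Big(\frac{V'}{\sqrt W}\Big).\tag{4.1}$$
Indeed, apply Lemma 3.2 with $J=[t-2/V,t+2/V]$. It gives
$$S(\theta_{V,t};f)=\hat\theta\big(V(\tau-t)\big)\Theta+O(V/\sqrt W).$$
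If $|\tau-t|\geqslant1/V$, the main term vanishes. Otherwise the lemma also gives $S(\theta_{V',\tau};f)=\Theta+O(V'/\sqrt W)$, and we take $t'=\tau$. The second inequality follows in the same way, with $f=r$ and $t=\tau=0$.

We deduce that, for every large $V$ and every $t$, there are $V_j\to\infty$ and $t_j\in[t-1,t+1]$ such that
$$s(V,t;f)\leqslant s(V_j,t_j;f)+O(V^{-2}),\qquad s(V_j,0;r)\ll\sqrt V.\tag{4.2}$$
Note first that $s(V,0;r)\ll\sqrt V$ by (2.9). If systems of the first type exist for arbitrarily large $L$, apply (4.1) at such levels $L\geqslant V^2$, with $V'=L$ and $W=L^4$. If not, systems of the second type exist for all large $L$. We then put $V_0:=V$, $V_{j+1}:=V_j^2$, and apply (4.1) successively to the pairs $(V_j,V_{j+1})$, with $L=V_j^{1/5}$ and $W=V_j^8$. The errors are $O(V_j^{-2})$, and (4.2) follows by summation.

We now use the small primes. Write $f_D(n):=f(n)\mathbf 1_{(n,D)=1}$. Fix $y$ and let $D:=\prod_{p\leqslant y}p$. The series $\sum_{P^+(a)\leqslant y}r(a)(\log a)/a$ converges. Factoring out the $y$-friable part $a$ of $n$ and applying (2.9) and (2.10), we get, for $U$ large in terms of $X$ and $y$,
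$$S(\theta_{X,t};f)=S(\theta_{X,t};f_D)\prod_{p\leqslant y}F_p(1+it;f)+O_y(X^{-1/2}).$$
The same formula holds with $f=r$ and $t=0$, and $|S(\theta_{X,t};f_D)|\leqslant S(\theta_X;r_D)$. Hence
$$s(X,t;f)\leqslant\Pi_y(t;f)\,s(X,0;r)+O_y(X^{-1/2}).$$
Insert this in (4.2) and let $j\to\infty$. We obtain
$$s(V,t;f)\ll\sqrt V\max_{|t'-t|\leqslant1}\Pi_y(t';f)+V^{-2},$$
with a constant independent of $y$. By Dini's theorem the maximum tends to $0$ as $y\to\infty$. Thus $s(V,t;f)\ll V^{-2}$.

For any Schwartz function $k$, we have
$$k(u)\theta(u/V)=\frac V{2\pi}\int\hat k(t)\theta_{V,t}(u)\,dt,\qquad\big\|k\{\theta(\cdot/V)-\theta(0)\}\big\|_1\ll_k\frac1V.$$
By Fatou's lemma and (2.9), $\limsup_U|S_U(k;f)|\ll_k1/V$. Letting $V\to\infty$, we find that
$$\lim_{U\to\infty}S_U(k;f)=0.\tag{4.3}$$

It remains to remove the smoothing. Fix a large $L$. Define a multiplicative $g$ by $g(p)=0$ for $p$ of level $L$, and $g=r$ on all other prime powers. If $r(n)\ne g(n)$, then $p\Vert n$ for some $p$ of level $L$. For $h>0$ small in terms of $L$, the intervals $]x/p,e^hx/p]$ attached to these primes are disjoint. If $p_0$ is the least of these primes, Lemmas 2.2 and 2.3 give, for large $x$,
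$$M(e^hx;r)-M(x;r)\leqslant M(ex;g)+AM(ex/p_0;r)\ll\Big(e^{-N(L)/20}+\frac{\log p_0}{p_0}\Big)M(x;r).$$
Choose a smooth $k$ with $k(u)=e^u$ for $u\leqslant0$, $0\leqslant k(u)\leqslant e^u$ on $[0,h]$, and $k(u)=0$ for $u\geqslant h$. Then (4.3) yields
$$\limsup_{x\to\infty}\frac{|M(x;f)|}{M(x;r)}\ll e^{-N(L)/20}+\frac{\log p_0}{p_0}.$$
Letting $L\to\infty$ completes the proof. ∎

## 5. A counterexample

We prove Theorem 1.1(ii). The primes will be chosen so that $f(n)$ can usually be read off from $\log n$. In this section $\|v\|$ is the distance from $v$ to $\mathbb Z$, and $\eta$ is a small absolute constant. Put $\varepsilon(u):=(\log u)^{-1/4}(\log_2u)^{-1/3}$, so that
$$\int^\infty\varepsilon(u)^2\frac{du}u=\infty,\qquad\int^\infty\varepsilon(u)^4\frac{du}u<\infty.$$
We choose successively $d_0=1,d_1,d_1',d_2,d_2',\dots$, where each $d_j$ is a sufficiently large multiple of $3d_{j-1}$. In particular we require $d_{j+1}>d_j'+d_j$ and
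$$d_{j-1}\leqslant(\log_2d_j)^{1/3},\qquad\varepsilon(d_j)^2+\int_{d_j/2}^\infty\varepsilon(u)^4\frac{du}u\leqslant\frac\eta{2^j}.\tag{5.1}$$

The *plain centres* of rank $j\geqslant1$ are the multiples $v$ of $d_{j-1}$ in $[d_j,d_{j+1}[$ with $\|v/d_j\|\leqslant\varepsilon(v)$. The *marked centres* of rank $j$ are the integers $v+d_j/3$ and $v+2d_j/3$, where $v\leqslant d_j'$ is a plain centre of rank $j$. To a centre $v$ of rank $j$ we attach the primes such that
$$|\log p-v|\leqslant w_j(v):=\min\{\varepsilon(v),d_j\varepsilon(v)^2\}.$$
By the prime number theorem, their reciprocal sum is $\asymp w_j(v)/v$. Let $\mathcal P$ be the set of all attached primes and $r:=r_{\mathcal P}$. Put $f(p)=1$ for plain centres and $f(p)=-1$ for marked ones.

The number of centres of rank $j$ in $[u/2,u]$ is $\ll u\max\{\varepsilon(u)/d_{j-1},1/d_j\}$. This is the exact order when $4d_j\leqslant u\leqslant d_{j+1}$. So the corresponding primes have reciprocal sum
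$$\ll\varepsilon(u)^2\ \text{ always},\qquad\gg\varepsilon(u)^2/d_{j-1}\ \text{ if }4d_j\leqslant u\leqslant d_{j+1}.\tag{5.2}$$
Since $\int\varepsilon^2\,du/u$ diverges, we can choose $d_j'$ so that the marked primes of rank $j$ have reciprocal sum $\lambda_j\asymp\eta/j$. From (5.1) and (5.2), using rank $j-1$ when $d_j\leqslant u\leqslant5d_j$, we get
$$\varepsilon(u)^2(\log_2u)^{-1/3}\ll\varrho(e^u)\ll\varepsilon(u)^2.$$
The lower bound is the one required.

Let us check that (1.1) diverges. Fix $t$, and let $v\leqslant d_j'$ be a plain centre of large rank $j$. Define $\zeta_l:=\pm e^{-it(v+ld_j/3)}$ for $l=0,1,2$, with the signs $+,-,-$. Then $\zeta_0\zeta_2\overline{\zeta_1}^{\,2}=-1$, so $|\arg\zeta_l|\geqslant\pi/4$ for some $l$. The primes attached to that centre satisfy $1-\Re\{f(p)/p^{it}\}\geqslant1/4$. Thus rank $j$ contributes $\gg\lambda_j$ to (1.1), and $\sum_j\lambda_j=\infty$.

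Now let $1<\sigma<2$, and give each integer $n$ the probability $r(n)n^{-\sigma}/F(\sigma;r)$. The exponents $\xi_p$ of the primes in $n$ are independent, with mean and variance $O(1/p)$. All centres of rank greater than $j$ are multiples of $d_j$. So, for $p$ of rank at least $j$,
$$(\log p)/d_j\equiv l_p/3+e_{j,p}\pmod1,\qquad e_{j,p}\ll\varepsilon(\log p),$$
where $l_p\in\{1,2\}$ if $p$ is marked of rank $j$, and $l_p=0$ otherwise. Let $a_j$ be the expectation of $\sum_p\xi_pe_{j,p}$. For fixed $\sigma$, it tends to $0$ as $j\to\infty$. Consider the following three events.

- The primes of rank less than $j$ contribute more than $1/20$ to $(\log n)/d_j$. By Markov's inequality, the probability is $\ll\varrho(e^{d_j})\ll\eta/2^j$.
- We have $|\sum_p\xi_pe_{j,p}-a_j|>1/20$. By Chebyshev's inequality, (5.1) and (5.2), the probability is $\ll\eta/2^j$.
- The integer $n$ has at least two marked prime factors of rank $j$, counted with multiplicity. The probability is $\ll\lambda_j^2$.

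If $\eta$ is small, then with probability at least $3/4$ none of these events occurs for any $j$.

Let $\psi:\mathbb R/\mathbb Z\to[-1,1]$ be Lipschitz, equal to $1$ for $\|v\|\leqslant1/10$ and to $-1$ for $\|v\|\geqslant1/5$. The locally finite product
$$G(u):=\prod_{j\geqslant1}\psi(u/d_j-a_j)$$
is bounded by $1$, and is Lipschitz uniformly in $\sigma$. When none of the events occurs, $G(\log n)=f(n)$. By partial summation,
$$\tfrac12F(\sigma;r)\leqslant\sum_n\frac{f(n)G(\log n)}{n^\sigma}\ll\int_1^\infty\frac{|M(x;f)|}{x^{\sigma+1}}\,dx.$$
If $M(x;f)=o(M(x;r))$, the right-hand side would be $o(F(\sigma;r))$ as $\sigma\to1+$. This is a contradiction. ∎

## 6. Regular variation and the Möbius function

We prove Theorem 1.2. Assume (1.4) and let $q\in\{2,3\}$. Apply Theorem 1.1(i) to the multiplicative function $r(n)-qr(n/q)$, with majorant $r(n)+qr(n/q)$. The Euler factor at $q$ vanishes at $s=1$, and (1.1) diverges for $t\neq0$. Hence $M(x;r)\sim qM(x/q;r)$. The numbers $2^a3^b$ $(a,b\in\mathbb Z)$ are dense in $\mathbb R^+$, so regular variation follows by monotonicity.

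Conversely, assume that $m_r(u+h)\sim m_r(u)$ for each $h$, and let $t\ne0$. In the formula
$$F(\sigma+it;r)=(\sigma+it)\int_0^\infty m_r(u)e^{-(\sigma-1+it)u}\,du,$$
shift $u$ by $\pi/|t|$. This shows that the left-hand side is $o(F(\sigma;r))$, so $\Pi(t;r)=0$ by (1.2). Suppose that the series (1.4) converges at some $t_0\neq0$. Then it converges at every multiple of $t_0$. Only the finitely many factors with $F_p(1;r)\geqslant2$ can vanish on the line $\sigma=1$. By Dirichlet's approximation theorem, none of them vanishes at $1+ijt_0$ for a suitable integer $j\geqslant1$. Then $\Pi(jt_0;r)>0$, a contradiction.

For real $f$, we have
$$r(p)\{1-\cos(2t\log p)\}\leqslant4\{r(p)-f(p)\cos(t\log p)\}.$$
So (1.4) implies that (1.1) diverges for $t\neq0$, and the statement on real functions follows from Theorem 1.1(i).

Next, let $\lambda_j$ be the mass of the primes with $2^j<\log p\leqslant2^{j+1}$, and fix $t\ne0$. Assume that $j$ is large and $\lambda_j\geqslant2^{-j}$. By (2.2), the primes for which $t\log p$ is within $c\lambda_j$ of $2\pi\mathbb Z$ carry at most half of this mass. So convergence in (1.4) forces $\sum_j\lambda_j^3<\infty$. Since
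$$\varrho(e^u)\ll2^{-j}+\sum_{i\leqslant j}2^{i-j}\lambda_i\qquad(2^j<u\leqslant2^{j+1}),$$
Young's inequality then gives $\int^\infty\varrho(e^u)^3\,du/u<\infty$.

Finally, put $\varepsilon(x):=(\log_2x)^{-1/3}/\log_3x$. Let $\mathcal P$ consist of the large primes for which $\log p$ is within $\varepsilon(p)$ of an odd integer. By the prime number theorem, $\varrho(x)\asymp\varepsilon(x)$ and
$$\sum_{p\in\mathcal P}\frac{1+\cos(\pi\log p)}p\ll\int^\infty\frac{\varepsilon(x)^3\,dx}{x\log x}<\infty.$$
Thus (1.4) fails at $t=2\pi$, and $\Pi(\pi;\mu r)>0$. By (1.2), $M(x;\mu r)\neq o(M(x;r))$. ∎

## 7. Wirsing's formula

We prove Theorem 1.3. If $f\geqslant0$, then $\Pi(t;f)\leqslant\Pi(0;f)$ for all $t$, so (ii) implies (iii). Put $Z(x):=z(\log x)$.

*Proof that* (i) *implies* (ii). Assertion (H) follows from Theorem 1.1. We may use Section 2 with $\delta=c_0$, so that $M(x;r)\asymp xe^{Z(x)}/\log x$.

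Assume $\Pi(\tau;f)>0$. Fix $y$, and let $D:=\prod_{p\leqslant y}p$. Define a multiplicative $f_1$ by $f_1(p^\nu)=f(p^\nu)$ for $p\leqslant y$ and $f_1(p^\nu)=r(p^\nu)p^{i\nu\tau}$ for $p>y$. Apply Theorem 1.2 and Lemma 2.3 to $r_D$. The ratio $m_{r_D}(U-h)/m_{r_D}(U)$ tends to $1$ for fixed $h\geqslant0$, and is $\ll_y1+h$. By partial summation and dominated convergence,
$$\sum_{n\leqslant x}r_D(n)n^{i\tau}\sim\frac{x^{i\tau}M(x;r_D)}{1+i\tau},\qquad M(x;r)\sim M(x;r_D)\prod_{p\leqslant y}F_p(1;r).$$
Summing over the $y$-friable part of $n$, again by dominated convergence, we obtain
$$\frac{M(x;f_1)}{M(x;r)}=\frac{x^{i\tau}}{1+i\tau}\prod_{p\leqslant y}\frac{F_p(1+i\tau;f)}{F_p(1;r)}+o(1).\tag{7.1}$$

Write $f=f_1\chi$, where $\chi$ is multiplicative, $|\chi|\leqslant1$, and $\chi(p^\nu)=1$ for $p\leqslant y$. Put
$$\zeta:=\prod_{y<p\leqslant x}\frac{F_p(1+i\tau;f)}{F_p(1;r)},\qquad H(n):=|\chi(n)-\zeta|^2.$$
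As $\Pi(\tau;f)>0$, there is a positive $\varepsilon=\varepsilon_y$, tending to $0$ as $y\to\infty$, such that
$$1-|\zeta|^2\leqslant\varepsilon,\qquad\sum_pr(p)|1-\chi(p)|^2/p\leqslant\varepsilon.$$
Now $\zeta$ is the mean of $\chi$ for the weight $r(n)/n$ on the integers with $P^+(n)\leqslant x$. Hence $\sum_{n\leqslant x}r(n)H(n)/n\ll\varepsilon e^{Z(x)}$. Expand $\log x$ as in (2.5), and use (2.4) and the inequality $H(pn)\leqslant2H(n)+2|1-\chi(p)|^2$, valid for $p\nmid n$. This gives
$$\log x\sum_{n\leqslant x}r(n)H(n)\ll\{\varepsilon+o(1)\}xe^{Z(x)}+\sum_{pn\leqslant x}r(n)r(p)|1-\chi(p)|^2\log p.$$
Put $\beta:=\sqrt\varepsilon$. In the last sum, the terms with $n\leqslant x^\beta$ contribute $\ll xe^{Z(x^\beta)}\ll\beta^{c_0}xe^{Z(x)}$, by (2.3). The others contribute $\ll(\varepsilon/\beta)xe^{Z(x)}$, by (2.1) applied to the sum over $n$. The Cauchy–Schwarz inequality now yields
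$$M(x;f)-\zeta M(x;f_1)\ll\{\varepsilon^{c_0/4}+o(1)\}M(x;r).$$
Together with (7.1), this proves (W) on letting $y\to\infty$. ∎

*Proof that* (iii) *implies* (i). Suppose that $\liminf\varrho(x)=0$. Since $\sum_pr(p)/p$ diverges, there are arbitrarily large $x$ with $\sum_{p\leqslant x}r(p)\geqslant x^{2/3}$. If $x$ is the least such number $\geqslant x'$, partial summation gives $\varrho(x)\leqslant\varrho(x')+o(1)$ as $x'\to\infty$. We can therefore find $x_j\to\infty$ with
$$\varrho(x_j)+\frac{B+1}{\log x_j}\leqslant\frac{2^{-j}}{10},\qquad M(x_j;r)\geqslant x_j^{2/3}\qquad(j\geqslant1).$$
In particular $M(\sqrt{x_j};r)=o(M(x_j;r))$. Define
$$f(p^\nu):=r(p^\nu)\exp\Big\{-\sum_{j:\,x_j\geqslant p^\nu}\frac{\log p^\nu}{\log x_j}\Big\}.$$
Then $\sum_{p,\nu}\{r(p^\nu)-f(p^\nu)\}/p^\nu\leqslant1/10$, so $F(\sigma;f)\geqslant\frac9{10}F(\sigma;r)$ for $\sigma>1$. If $M(x;f)/M(x;r)$ had a limit, it would thus be at least $9/10$. However, $f(n)\leqslant r(n)n^{-1/\log x_j}$ for $n\leqslant x_j$, whence
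$$M(x_j;f)\leqslant\{e^{-1/2}+o(1)\}M(x_j;r).$$
So (iii) fails. ∎

## 8. Sifted mean-values

Put $R(D):=\prod_{p|D}F_p(1;r)$. Elliott [1] and Tenenbaum [13; th. 4.1] evaluate $M(x;r_D)/M(x;r)$ with an explicit power saving in $\log x$, under lower bounds for $r$ on short ranges of primes. The next theorem requires only a lower bound for $\varrho(x)$, which may tend to zero. It is a version, relative to $r$, of the factorisation of mean-values due to Granville & Soundararajan [4]. We do not compute the constant $c$.

**Theorem 8.1.** *Assume $\varrho(x)\gg(\log_2x)^{-\kappa}$ with $0\leqslant\kappa<1/3$. There is $c>0$ with the following property. Let $x$ be large and $Y:=\exp\{c(\log_2x)^{1-3\kappa}\}$. For every $f$ and every $D\geqslant1$, there is $\tau\in[-Y,Y]$, equal to $0$ if $f\geqslant0$, such that*
$$M(x;f)=M(x;f_D)\prod_{p|D}F_p(1+i\tau;f)+O\Big(\frac{R(D)\log_23D}Y\,M(x;r)\Big).$$
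*In particular, uniformly for $D\geqslant1$, $y\geqslant2$ and $|f|\leqslant r$,*
$$\frac{M(x;r_D)}{M(x;r)}=\frac1{R(D)}+O\Big(\frac{\log_23D}Y\Big),\qquad\frac{|M(x;f)|}{M(x;r)}\leqslant\max_{|t|\leqslant Y}\Pi_y(t;f)+O\Big(\frac{(\log y)^{A+1}}Y\Big).$$

*Remark.* For $\kappa=0$, the saving is a power of $\log x$.

*Proof.* Put $U:=\log x$, $L:=\frac12\log U$, $W:=Y^2$ and $J:=[-Y,Y]$. We use the last system of Lemma 3.1, for which $\eta N\gg L^{1-3\kappa}$. If $c$ is small, Lemma 3.2 applies with $\mathcal R\ll1/Y$.

Let $\theta$ be as in Section 4, and $k_0(u):=e^u\mathbf 1_{u\leqslant0}$. The function $\theta^+:=\theta*(1+|\cdot|)^{-6}$ satisfies $\theta^+(u)\asymp(1+|u|)^{-6}$. Set
$$k:=k_0*\theta_{1/Y},\qquad k^+(u):=\theta^+(Yu)+\theta^+(u)/Y.$$
The Fourier transforms of $k$ and $k^+$ are supported in $J$. Moreover $k-k_0\ll k^+$ and $\int k^+\ll1/Y$.

Apply Lemma 3.2 with $f=r$. Testing it on $\theta^+$ and using (2.9), we see that $\Theta\ll1$. Hence $S(k^+(\cdot+h);r)\ll(1+h)/Y$ for $0\leqslant h\leqslant W$.

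Now apply Lemma 3.2 to $f_D$, with the functions $k(\cdot+h)$ and $k$. For $0\leqslant h\leqslant W$, we obtain
$$m_{f_D}(U-h)=e^{-i\tau h}m_{f_D}(U)+O\Big(\frac{1+h}Y\,m_r(U)\Big).$$
By Lemma 2.3 with $X=W$, this remains true for $h>W$. Insert it in the identity
$$m_f(U)=\sum_{a|D^\infty}\frac{f(a)}a\,m_{f_D}(U-\log a).$$
The first formula follows, because
$$\sum_{a|D^\infty}\frac{r(a)(1+\log a)}a\ll R(D)\Big(1+\sum_{p|D}\frac{\log p}p\Big)\ll R(D)\log_23D.$$
The second is the case $f=r$. For the third, take $D=\prod_{p\leqslant y}p$ and use $|M(x;f_D)|\leqslant M(x;r_D)$. ∎
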